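\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,booktabs,enumerate,times,hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\crs}{cr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\tr}{tr}

\title{Beyond-Planarity: Crossing and Density Results for Multigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Density bounds for nearly-planar graphs are commonly proved for topological multigraphs in which adjacent edges do not cross and parallel edges are separated by vertices. For these multigraphs, however, the usual proofs of the Crossing Lemma break down. Answering a question of Kaufmann, Pach and T\'oth showed that the lemma remains true, with the constant $10^{-7}$.

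We determine the best asymptotic constant up to a factor of less than $1.7$: it lies between $1/27$ and $1/16$. For bipartite multigraphs it lies between $4/81$ and $1/8$. In both cases it is strictly smaller than the constant for simple graphs. It follows that the maximum number of edges of a $k$-planar multigraph lies between $2.30\sqrt{k}\,n$ and $3.68\sqrt{k}\,n$, for large $k$ and $n \gg k$. The proof transports vectors along the edges, so that parallel edges become linearly independent, and then applies a version of Tur\'an's theorem for block matrices.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

By Euler's formula, a drawing of a simple graph with $n$ vertices and $m$ edges has at least $m-3n$ crossings. For denser graphs much more is true. The Crossing Lemma~\cite{ACNS,Leighton} guarantees $c\,m^3/n^2$ crossings, for an absolute constant $c>0$, as soon as $m \ge 4n$. The value of $c$ is closely tied to the Tur\'an-type problems of \emph{beyond-planarity}. Bounds on the density of \emph{$k$-planar} graphs, which can be drawn with at most $k$ crossings per edge, yield values of $c$ when $k$ is small~\cite{Ackerman,PRTT,PT97}. In turn, $c$ yields the best known density bounds when $k$ is large. Angelini et al.~\cite{ABKPU} carried out this program for bipartite graphs. They obtained the constant $16/289$, at a time when $1/29$ was known for general graphs~\cite{Ackerman}.

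The picture changed with the algebraic proofs of the Harary--Hill and Zarankiewicz conjectures by OpenAI~\cite{OpenAI1,OpenAI2}. Building on them, Hungerl\"ander~\cite{Hungerlaender} proved that simple graphs with $m\ge 3n$, and simple bipartite graphs, have at least
\begin{equation}\label{eq:simple}
\frac{m(m-3n)(2m-3n)}{27n^2}
\qquad\text{and}\qquad
\frac{(m-2n)(2m-n)^2}{27n^2}
\end{equation}
crossings, respectively. As $m/n\to\infty$, this gives the constants $2/27$ and $4/27$. The best constant for simple graphs is known to be smaller than $8/(9\pi^2)\approx 0.09$~\cite{LSP,PT97}.

These results concern simple graphs. The density theorems of beyond-planarity, on the other hand, are often proved for \emph{multigraphs}, since their proofs add edges that may be parallel to existing ones. One requires that adjacent edges do not cross, that two edges cross at most once, and that the closed curve formed by two parallel edges has a vertex on either side. For instance, Angelini et al.~\cite{ABKPU} prove their bound of $3.5n-7$ edges for bipartite $2$-planar multigraphs, but state their Crossing Lemma and their bound for general $k$ only for simple graphs. The obstacle is that the classical proof passes to a random induced subgraph, and so deletes the vertices that separate parallel edges. The algebraic proofs do not apply either, since they identify an edge with its pair of endpoints. Sz\'ekely's version of the lemma~\cite{Szekely} does allow parallel edges, but it loses a factor equal to the largest multiplicity.

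Kaufmann asked whether the Crossing Lemma holds in this model. Pach and T\'oth~\cite{PT20}, who call such multigraphs \emph{branching}, proved that it does. Their proof uses recursive bisection and gives the constant $10^{-7}$ for $m\ge4n$; we are not aware of a later improvement. Kaufmann et al.~\cite{KPTU} showed that the order of magnitude $m^3/n^2$ persists if independent edges may cross repeatedly. Pach, Tardos and T\'oth~\cite{PTT} showed that it does not persist if one only requires parallel edges to be non-homotopic.

\begin{table}[t]
\centering
\caption{Asymptotic bounds, for $m/n\to\infty$ and for $k\to\infty$, respectively.}
\label{table:results}
\medskip
\small
\begin{tabular}{rcccccc}
\toprule
& Simple graphs & \multicolumn{5}{c}{Multigraphs}\\
\cmidrule(lr){2-2}\cmidrule(lr){3-7}
& Bound~\cite{Hungerlaender} & From~\cite{PT20} & New bound & Ref. & Example & Ref.\\
\midrule
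Crossing constant: & $\ge 2/27$ & $\ge 10^{-7}$ & $\ge 1/27$ & Thm.~\ref{thm:crossing} & $1/16$ & Thm.~\ref{thm:construction}\\
bipartite: & $\ge 4/27$ & $\ge 10^{-7}$ & $\ge 4/81$ & Thm.~\ref{thm:crossing} & $1/8$ & Thm.~\ref{thm:construction}\\
$k$-planar, $m/(\sqrt k\,n)$: & $\le 2.60$ & $\le 2237$ & $\le 3.68$ & Thm.~\ref{thm:kplanar} & $2.30$ & Thm.~\ref{thm:construction}\\
bipartite: & $\le 1.84$ & $\le 2237$ & $\le 3.19$ & Thm.~\ref{thm:kplanar} & $1.63$ & Thm.~\ref{thm:construction}\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Our contribution}

We prove that a multigraph in this model with $m\ge 6n$ edges has at least
\[
\frac{(m-6n)^3}{27n^2}
\]
crossings (Theorem~\ref{thm:crossing}). The multiplicities are arbitrary, and independent edges may even cross repeatedly. The leading constant is larger than the value $1/29$ that Ackerman~\cite{Ackerman} obtained for simple graphs. In the whole range $m\ge4n$ we obtain the constant $1/160$. We also give a stronger bound for bipartite multigraphs, and density bounds for $k$-planar multigraphs for all $k$; see Table~\ref{table:results}.

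For $k=1$ and $k=2$, allowing parallel edges does not increase the maximum density of $k$-planar graphs. One might therefore expect multigraphs to satisfy the same Crossing Lemma as simple graphs. We show that they do not. There are branching multigraphs with $15\%$ fewer crossings than any drawing of any simple graph with the same numbers of vertices and edges (Corollary~\ref{cor:separation}).

We do not determine the optimal constant exactly: a factor of $27/16$ remains between our bounds. Nor do we improve~\eqref{eq:simple} for simple graphs. We return to these questions in Section~\ref{sec:conclusions}.

\section{Methodology}
\label{sec:methodology}

Our proof uses neither sampling nor separators. It associates a block matrix with the drawing, with one row and one column of blocks for each vertex, and compares ranks.
\begin{enumerate}
\item We place a \emph{puncture} next to every vertex and transport vectors along the edges. Going around a puncture applies a matrix that differs from the identity by a matrix of rank one. This suffices to put the edges at each vertex in general position, however many of them are parallel. As a consequence, the diagonal blocks have large rank.
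\item Since the change at a puncture has rank one, the whole matrix has small rank. Here we use that the drawing lies in the plane.
\item A version of Tur\'an's theorem now forces the off-diagonal blocks to have large total rank. Each crossing contributes only a constant to this total.
\end{enumerate}
Several ingredients come from earlier work. Bounding the number of crossings by means of a signed intersection form is the idea of~\cite{OpenAI1,OpenAI2}. So is the scheme behind the third step, in which one evaluates polynomials, uses orthogonality, and divides by linear factors. Hungerl\"ander~\cite{Hungerlaender} extended this approach to arbitrary simple graphs, and used potentials in the angles at a vertex, as we do. Our bilinear form is an intersection form with local coefficients, of the kind studied by Goldman~\cite{Goldman}. What we add is the use of punctures to handle parallel edges, and the reduction to block matrices that makes it possible. No result of these papers is needed for our lower bounds.

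\section{Preliminaries}
\label{sec:preliminaries}

A \emph{topological multigraph} $G$ is a loopless multigraph drawn in the plane. Its edges are simple arcs with no vertex in their interiors. Two edges have finitely many common interior points, each of them is a proper crossing, and no three edges cross in one point. After a homeomorphism of the plane, we may assume that the edges are polygonal. We write $n$, $m$ and $\crs(G)$ for the numbers of vertices, edges and crossing points of the given drawing. We call $G$ \emph{$k$-planar} if no edge carries more than $k$ crossings.

We say that $G$ is \emph{starlike} if
\begin{enumerate}[(i)]
\item edges with a common endpoint do not cross, and
\item for any two parallel edges, both open regions bounded by their union contain a vertex.
\end{enumerate}
These are the separated, locally starlike multigraphs of~\cite{KPTU}. A starlike multigraph is \emph{branching} if any two edges cross at most once. Our lower bounds on $\crs(G)$ hold for all starlike multigraphs, while our examples are branching.

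Deleting edges preserves (i) and (ii). By Euler's formula, a crossing-free starlike multigraph has at most $3n$ edges. Hence every starlike multigraph satisfies
\begin{equation}\label{eq:euler}
\crs(G)\ge m-3n.
\end{equation}

All vector spaces are real, and $\langle\cdot\rangle$ denotes the linear span. For a column vector $x$ and a row vector $\varphi$ of the same length, $\varphi x$ is a number and $x\varphi$ is a square matrix. The \emph{left kernel} of a bilinear form $\beta$ is the space of all $u$ with $\beta(u,\cdot)=0$, and the right kernel is defined analogously. Both have codimension $\rk\beta$.

\section{Crossings in Multigraphs}
\label{sec:main}

We first give the examples, and then turn to the lower bound.

\begin{theorem}\label{thm:construction}
For every integer $\ell\ge1$ and every even $n\ge 4\ell^2$, there exist
\begin{enumerate}[(i)]
\item a branching multigraph with $n$ vertices, $(4\ell-O(1))n$ edges, at most $(4\ell^3+O(\ell^2))n$ crossings, and at most $3\ell^2+O(\ell)$ crossings per edge, and
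\item a bipartite branching multigraph with $n$ vertices, $(2\ell-O(1))n$ edges, at most $(\ell^3+O(\ell^2))n$ crossings, and at most $\frac32\ell^2+O(\ell)$ crossings per edge.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $n=2N$. Place two rows of vertices generically on a circle, in the cyclic order $u_1,\dots,u_N,v_N,\dots,v_1$. For $1\le s\le \ell$ draw all chords $u_iu_{i+s}$ and $v_iv_{i+s}$; they have \emph{span} $s$. For $-\ell\le d\le\ell$ draw all chords $u_iv_{i+d}$; they have \emph{offset} $d$. There are $(4\ell+1)N-O(\ell^2)$ chords.

A chord of span $s$ crosses at most $2\min(s,s')$ chords of span $s'$, and at most $s$ chords of each offset. A chord of offset $d$ crosses at most $|d-d'|$ chords of offset $d'$, and at most $s$ chords of span $s$ in each row. Summing up, we see that every chord has at most $3\ell^2+O(\ell)$ crossings. The total number of crossings is at most
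\[
N\Big(2\sum_{s,s'}\min(s,s')+2\sum_{s,d}s+\frac12\sum_{d,d'}|d-d'|\Big)
= N\Big(\frac23+2+\frac43\Big)\ell^3+O(N\ell^2).
\]
For every chord whose endpoints are not consecutive on the circle, add its image under the inversion in the circle. A chord and its image separate the two open arcs between their endpoints, and both arcs contain a vertex. Thus the resulting multigraph is branching. It has $8\ell N-O(\ell^2)$ edges and at most $8\ell^3N+O(N\ell^2)$ crossings, which proves (i).

For (ii), keep only the edges of odd span or odd offset. The parity of the indices gives a bipartition. Up to terms of lower order, the number of edges and our bound on the crossings per edge are divided by two, and the double sums above are divided by four.
\end{proof}

As $\ell\to\infty$, these multigraphs have at most $(\frac1{16}+o(1))\frac{m^3}{n^2}$ and $(\frac18+o(1))\frac{m^3}{n^2}$ crossings. They also give $k$-planar multigraphs with $(\sqrt{16k/3}-O(1))n$ and $(\sqrt{8k/3}-O(1))n$ edges. A comparison with~\eqref{eq:simple} yields the following.

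\begin{corollary}\label{cor:separation}
There are branching multigraphs with $m/n\to\infty$ that have at most $\frac{27}{32}+o(1)$ times as many crossings as any drawing of a simple graph with $n$ vertices and $m$ edges. The same holds within the class of bipartite graphs.
\end{corollary}

We outline the proof of the lower bound in Section~\ref{subsec:overview} and carry it out in Section~\ref{subsec:details}.

\subsection{An overview of the proof}
\label{subsec:overview}

Let $G$ be a starlike multigraph with vertex set $V$, and let $r\ge3$ be an integer. We treat two cases simultaneously.
\begin{itemize}
\item In the \emph{general case}, we set $A=B=V$ and $q=r+1$.
\item In the \emph{bipartite case}, $A$ and $B$ are the two classes of a bipartition of $G$, and $q=r$.
\end{itemize}
A \emph{dart} is an edge together with a direction, leading from a vertex of $A$ to a vertex of $B$. So every edge carries two darts in the general case, and one dart in the bipartite case.

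We assign a vector in $\R^q$ to each dart, such that any $r$ darts leaving the same vertex receive independent vectors (Lemma~\ref{lem:position}). From these vectors we build a space $U_a$ for each $a\in A$, and a bilinear form $\beta$ on $\bigoplus_aU_a$. On $U_a$, this form has rank at least roughly $r(\deg a-r)$ (Lemma~\ref{lem:local}). Its total rank is at most $2r(|B|+n)$ (Lemma~\ref{lem:global}). If the diagonal blocks of a form of rank $\alpha$ have total rank $N$, then the other blocks have total rank at least roughly $N^2/\alpha$ (Lemma~\ref{lem:turan}). In the general case, a crossing accounts for at most $8$ of this total. Up to terms of lower order we obtain
\[
8\crs(G)\ge\frac{r^2(2m-rn)^2}{4rn},
\]
and $r\approx\frac{2m}{3n}$ gives the constant $\frac1{27}$.

\subsection{The details of the proof}
\label{subsec:details}

Choose coordinates such that no segment of the drawing is vertical. For each $v\in V$, choose a \emph{puncture} $p_v\ne v$ such that the segment $vp_v$ meets the drawing only in $v$. Let $R_v$ be the closed vertical ray going up from $p_v$. We choose the punctures so that the rays are pairwise disjoint and avoid all vertices, bends and crossings. The complement $\Omega$ of the rays is simply connected.

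The construction has the following parameters. For each $v\in V$ we take a column vector $\xi_v$ and a row vector $\eta_v$ of length $q$, such that the matrix
\[
T_v=I+\xi_v\eta_v
\]
is invertible. For each $v\in B$ we take a nonzero column vector $x_v\in\R^q$. For $v\notin B$ we put $x_v=0$.

Vectors are \emph{transported} along a curve as follows. They stay constant as long as the curve stays in $\Omega$. When the curve crosses $R_v$ from right to left, a column vector $x$ becomes $T_vx$ and a row vector $\varphi$ becomes $\varphi T_v^{-1}$. In the other direction we apply the inverse maps. Thus the number $\varphi x$ never changes, and the matrix $x\varphi$ changes by conjugation.

Let $e$ be a dart from $a$ to $b$. For a point $z\in e\cap\Omega$, let $x_e(z)$ be the result of transporting $x_b$ along $e$ from $b$ back to $z$. We write $x_e=x_e(a)$. The next lemma is where we use that parallel edges are separated.

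\begin{lemma}\label{lem:position}
The parameters can be chosen such that, for every $a\in A$ and every set $S$ of at most $r$ darts leaving $a$, the vectors $x_e$ with $e\in S$ are linearly independent modulo $\langle x_a\rangle$.
\end{lemma}
\begin{proof}
The entries of the vectors $x_e$ are rational functions of the parameters. There are finitely many requirements, and each says that certain minors do not all vanish. It therefore suffices to find suitable parameters for one fixed $a$ and one fixed $S$.

Suppose that $s\ge1$ darts of $S$ end at a vertex $b$. Since they do not cross, they enclose $s-1$ bounded open regions. We can number the darts so that the $i$-th region is bounded by the $i$-th and the $(i+1)$-st dart. We call these regions \emph{lenses} with \emph{tip} $b$. Lenses with the same tip are disjoint. The boundaries of two lenses with different tips meet only in $a$. Hence any two lenses are disjoint or nested, and $L'\subsetneq L$ holds if and only if $L$ contains the tip of $L'$.

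We select a vertex $w(L)$ in each lens $L$. If $L$ contains no other lens, let $w(L)$ be any vertex in $L$; there is one since $G$ is starlike. Otherwise, let $w(L)$ be the tip of an inclusion-maximal lens $L'\subsetneq L$. In both cases, no lens properly contained in $L$ contains $w(L)$. Therefore
\begin{equation}\label{eq:triangular}
w(L)\in L'' \quad\Longleftrightarrow\quad L\subseteq L''
\end{equation}
for all lenses $L$ and $L''$. In particular, the selected vertices are distinct. They also differ from $a$.

Consider the vectors $x_b$ for the endpoints $b$ of the darts in $S$, the vectors $\xi_{w(L)}$ for all lenses $L$, and, in the general case, the vector $x_a$. Their number is $|S|+q-r\le q$, so we may choose them linearly independent. Put $\xi_w=0$ for all vertices $w$ that were not selected. For a small $\varepsilon>0$ put $\eta_w=\varepsilon\theta_w$, where $\theta_w$ is a row vector that satisfies, for all endpoints $b$ of darts in $S$,
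\[
\theta_wx_b=1\ \text{ if } w\ne b,\qquad \theta_wx_b=0\ \text{ if } w=b.
\]
The remaining parameters are arbitrary.

We have $T_w^{\pm1}=I\pm\varepsilon\xi_w\theta_w+O(\varepsilon^2)$. So, for a dart $e\in S$ ending at $b$,
\[
x_e=x_b+\varepsilon\sum_{w\notin\{a,b\}}n_w(e)\,\xi_w+O(\varepsilon^2),
\]
where $n_w(e)$ is the signed number of crossings of $R_w$ by $e$, traversed from $b$ to $a$. Let $e$ and $e'$ bound a lens $L$ with tip $b$. Then $n_w(e)-n_w(e')$ is the winding number of the boundary of $L$ around $p_w$. For $w\notin\{a,b\}$, we have $p_w\in L$ if and only if $w\in L$. By~\eqref{eq:triangular},
\[
\lim_{\varepsilon\to0}\frac{x_e-x_{e'}}{\varepsilon}=\pm\sum_{L'\subseteq L}\xi_{w(L')}.
\]
Take this difference quotient for each lens, and one vector $x_e$ for each endpoint $b$. These $|S|$ vectors lie in the span of $\{x_e: e\in S\}$. Their limits arise from the vectors $x_b$ and $\xi_{w(L)}$ by a triangular transformation with diagonal entries $\pm1$. So the limits are independent modulo $\langle x_a\rangle$, and the same holds for all sufficiently small $\varepsilon$.
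\end{proof}

We fix parameters as in Lemma~\ref{lem:position}. For $a\in A$, let $U_a$ be the space of all families $(\varphi_e)$ of row vectors of length $q$, indexed by the darts leaving $a$, such that
\begin{enumerate}[U.1]
\item $\varphi_ex_e=\varphi_ex_a=0$ for every $e$, and
\item the image of the matrix $\sum_e x_e\varphi_e$ is contained in $\langle x_a\rangle$.
\end{enumerate}
These conditions imply that
\begin{equation}\label{eq:outflow}
\sum_e x_e\varphi_e=x_a\chi\quad\text{for some row vector $\chi$ with }\chi x_a=0 .
\end{equation}
Let $U=\bigoplus_{a\in A}U_a$. For $\varphi\in U$ and a dart $e$, let $\varphi_e(z)$ be the result of transporting $\varphi_e$ from the start of $e$ to the point $z$, and put
\[
M^\varphi_e(z)=x_e(z)\,\varphi_e(z).
\]
At each $a\in A$, number the leaving darts $e_1,\dots,e_{\deg a}$ counterclockwise. We define a bilinear form on $U$ by
\begin{equation}\label{eq:form}
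\beta(\varphi,\psi)=\sum_{a\in A}\ \sum_{i<j}\tr\big(M^\varphi_{e_i}(a)M^\psi_{e_j}(a)\big)
+\sum_{(e,f,z)}\sigma(e,f,z)\,\tr\big(M^\varphi_e(z)M^\psi_f(z)\big).
\end{equation}
The last sum runs over all crossings $z$ and all ordered pairs $(e,f)$ of darts, one on each of the two edges through $z$. The sign $\sigma(e,f,z)$ is $+1$ if $f$ passes from the right side of $e$ to its left side at $z$, and $-1$ otherwise. We write $\beta_{aa'}$ for the restriction of $\beta$ to $U_a\times U_{a'}$. Since adjacent edges do not cross, the first sum in~\eqref{eq:form} makes up the diagonal blocks $\beta_{aa}$, and the last sum makes up the others.

\begin{lemma}\label{lem:local}
For every $a\in A$, we have $\rk\beta_{aa}\ge(r-2)\deg a-(r^2-2)$.
\end{lemma}
\begin{proof}
Let $D=\deg a$. We may assume $D\ge r$, since otherwise the bound is negative. Identify $\R^q/\langle x_a\rangle$ with $\R^r$, and let $y_i$ be the class of $x_{e_i}$, with indices modulo $D$. By Lemma~\ref{lem:position}, any $r$ consecutive vectors $y_i$ form a basis. The space $U_a$ becomes the space of all tuples $(\varphi_1,\dots,\varphi_D)$ of row vectors of length $r$ with
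\begin{equation}\label{eq:defining}
\varphi_iy_i=0\ \text{ for all $i$},\qquad \sum_iy_i\varphi_i=0 .
\end{equation}
The first equations force the last sum to have trace zero. Hence $\dim U_a\ge(r-1)D-(r^2-1)$, and it suffices to show that the left kernel $K$ of $\beta_{aa}$ has dimension at most $D-1$.

With $S_j=\sum_{i<j}y_i\varphi_i$, we have $\beta_{aa}(\varphi,\psi)=\sum_j\psi_jS_jy_j$. This linear function of $\psi$ vanishes on $U_a$ if and only if it is a linear combination of the equations~\eqref{eq:defining} for $\psi$. So $\varphi\in K$ if and only if there are an $r\times r$ matrix $C$ and a vector $c\in\R^D$ with
\[
(S_j+C)y_j=c_jy_j\qquad\text{for } j=1,\dots,D.
\]
Let $Z$ be the space of all such triples $(\varphi,C,c)$ with $\varphi\in U_a$. It projects onto $K$, and the triple $(0,I,(1,\dots,1))$ lies in the kernel of this projection. So it suffices to prove $\dim Z\le D$. We do this by showing that a triple with $c=0$ is zero.

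Let $c=0$ and put $C_j=S_j+C$. With indices modulo $D$, we have
\[
C_{j+1}=C_j+y_j\varphi_j\qquad\text{and}\qquad C_jy_j=C_{j+1}y_j=0.
\]
For $0\le s\le r$, consider the $s$-dimensional spaces $V_s=\langle y_1,\dots,y_s\rangle$ and $W_s=\langle y_0,y_{-1},\dots,y_{1-s}\rangle$. They satisfy $V_s\cap W_{r-s}=\{0\}$. For $1\le s\le r$ we have
\[
C_1y_s=(C_1-C_s)y_s\in V_{s-1},\qquad C_1y_{1-s}=(C_1-C_{2-s})y_{1-s}\in W_{s-1}.
\]
Thus $C_1V_s\subseteq V_{s-1}$ and $C_1W_s\subseteq W_{s-1}$.

By counting dimensions, we find a nonzero vector $z_s\in V_s\cap W_{r-s+1}$ for each $s=1,\dots,r$. It does not lie in $V_{s-1}$, so $z_1,\dots,z_r$ form a basis of $\R^r$. Moreover, $C_1z_s\in V_{s-1}\cap W_{r-s}=\{0\}$. Hence $C=C_1=0$. By cyclic symmetry, $C_j=0$ for all $j$. Therefore $y_j\varphi_j=0$ for all $j$, and $\varphi=0$.
\end{proof}

Next, we bound the rank of the whole form. The bound does not depend on the number of edges.

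\begin{lemma}\label{lem:global}
We have $\rk\beta\le2(q-1)(|B|+n)$.
\end{lemma}
\begin{proof}
We impose at most $2(q-1)(|B|+n)$ linear conditions on $\varphi\in U$, in three groups. Then we show that they imply $\beta(\varphi,\cdot)=0$.

Regard $M_e^\varphi$ as a matrix-valued flow along the dart $e$. If $e$ ends at $v$, then $M_e^\varphi(v)=x_v\varphi_e(v)$, and $\varphi_e(v)x_v=0$ by U.1. Together with~\eqref{eq:outflow}, this shows that the net outflow at any vertex $v$ has the form $x_v\chi$ with $\chi x_v=0$. For $v\notin B$ it is zero. So the following amounts to at most $(q-1)|B|$ conditions.
\begin{enumerate}[C.1]
\item The net outflow is zero at every vertex.
\end{enumerate}
Under C.1, the flow is conserved everywhere in the simply connected region $\Omega$. Hence it has a potential $F$. This is a locally constant matrix-valued function on the part of $\Omega$ outside the drawing, which increases by $M^\varphi_e(z)$ when we cross a dart $e$ at $z$ from its right side to its left side. If an edge carries two darts, their contributions are added. We normalize $F$ to be zero at one fixed point, so that it depends linearly on $\varphi$. Near $p_v$ the potential is constant, and we denote its value by $F(p_v)$. We require the following.
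\begin{enumerate}[C.1]
\setcounter{enumi}{1}
\item For every $v\in B$, we have $Fx_v\in\langle x_v\rangle$ in one fixed angle at $v$.
\item For every $v\in V$, the matrix $F(p_v)$ commutes with $T_v$.
\end{enumerate}
Group C.2 consists of $(q-1)|B|$ conditions. For C.3, note that the commutator of $F(p_v)$ and $T_v$ has the form $u\eta_v-\xi_v\theta$, for a column vector $u$ and a row vector $\theta$. If $T_v\ne I$, the matrices of this form make up a space of dimension $2q-1$, on which the trace is not identically zero. Commutators have trace zero, so C.3 consists of at most $(2q-2)n$ conditions. The total is as announced.

We draw two consequences. First, $M_e^\varphi(v)x_v=0$ for every dart $e$ that starts or ends at $v$, by U.1. Hence
\begin{equation}\label{eq:angles}
Fx_v\in\langle x_v\rangle\quad\text{in every angle at every vertex } v.
\end{equation}
For $v\notin B$ this is trivial. Second, the values of $F$ on the two sides of $R_v$ satisfy
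\begin{equation}\label{eq:conjugate}
F_{\rm left}=T_vF_{\rm right}T_v^{-1}
\end{equation}
all along the ray. Indeed, this holds near $p_v$ by C.3. It is preserved whenever we pass an edge on our way up, because the increments of $F$ on the two sides are conjugate in the same way.

Now let $\psi\in U$, and let $f=e_j$ be a dart from $a$ to $b$. We walk along the right side of $f$ and follow the quantity $\tr(FM^\psi_f)$. By~\eqref{eq:conjugate}, it does not change when we cross a ray. At a crossing $z$, it increases by $\sum_e\sigma(e,f,z)\tr(M^\varphi_e(z)M^\psi_f(z))$, where $e$ runs over the darts of the other edge through $z$. Its final value is $\psi_f(b)Fx_b$, which is zero by~\eqref{eq:angles} and U.1.

To compute its initial value, let $F_a$ be the potential in the angle at $a$ that precedes $e_1$. The potential in the angle that precedes $e_j$ is $F_a+\sum_{i<j}M^\varphi_{e_i}(a)$, minus the flows of some darts that end at $a$. These flows have the form $x_a\theta$. They contribute nothing, since $\tr(x_a\theta\,x_f\psi_f)=(\theta x_f)(\psi_fx_a)=0$. Altogether,
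\[
0=\tr\big(F_aM^\psi_f(a)\big)+\sum_{i<j}\tr\big(M^\varphi_{e_i}(a)M^\psi_{f}(a)\big)+\sum_{(e,z)}\sigma(e,f,z)\tr\big(M^\varphi_e(z)M^\psi_f(z)\big).
\]
We sum this over all darts $f$. The last two terms add up to $\beta(\varphi,\psi)$. By~\eqref{eq:outflow} applied to $\psi$, the first terms of the darts leaving $a$ add up to $\tr(F_ax_a\chi)=\chi F_ax_a$, where $\chi x_a=0$. This is zero by~\eqref{eq:angles}. Hence $\beta(\varphi,\psi)=0$.
\end{proof}

The last ingredient concerns arbitrary block matrices. For a symmetric matrix with $1\times1$ blocks it follows from Tur\'an's theorem, since a diagonal submatrix with nonzero diagonal entries has size at most the rank. We postpone the proof to Section~\ref{subsec:turan}.

\begin{lemma}\label{lem:turan}
Let $\beta$ be a bilinear form of rank at most $\alpha$ on a finite-dimensional space $\bigoplus_{a\in A}U_a$, and let $N=\sum_a\rk\beta_{aa}$. Then, for every integer $h\ge1$,
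\[
\sum_{a\ne a'}\rk\beta_{aa'}\ge2hN-h(h+1)\alpha,
\]
where the sum runs over ordered pairs.
\end{lemma}

\noindent The four lemmas combine into the main theorem of this section.

\begin{theorem}\label{thm:linear}
Let $G$ be a starlike multigraph with $n$ vertices and $m$ edges. For every integer $h\ge1$,
\[
\crs(G)\ge h^2m-\big(2h^3+4h^2+\tfrac32h\big)n .
\]
If $G$ is bipartite, then also
\[
\crs(G)\ge 3h^2m-\big(9h^3+12h^2+\tfrac52h\big)n .
\]
\end{theorem}
\begin{proof}
Every term of the last sum in~\eqref{eq:form} belongs to a single off-diagonal block. It has rank at most one, because
\[
\tr\big(M^\varphi_e(z)M^\psi_f(z)\big)=\big(\varphi_e(z)x_f(z)\big)\big(\psi_f(z)x_e(z)\big).
\]
A crossing gives eight such terms in the general case, and two in the bipartite case. So $\sum_{a\ne a'}\rk\beta_{aa'}$ is at most $8\crs(G)$ and $2\crs(G)$, respectively.

In the general case, take $r=2h+2$. Lemma~\ref{lem:local} gives $N\ge4hm-(4h^2+8h+2)n$, and by Lemma~\ref{lem:global} we may take $\alpha=8(h+1)n$. Lemma~\ref{lem:turan} yields
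\[
8\crs(G)\ge8h^2m-2h(4h^2+8h+2)n-8h(h+1)^2n=8h^2m-(16h^3+32h^2+12h)n.
\]

In the bipartite case, name the classes so that $|A|\le|B|$, and take $r=3h+2$. Now $N\ge3hm-(9h^2+12h+2)|A|$, and we may take $\alpha=2(3h+1)(2n-|A|)$. Hence
\[
\crs(G)\ge3h^2m-h\Big((9h^2+12h+2)|A|+(3h^2+4h+1)(2n-|A|)\Big).
\]
The expression in the large brackets increases with $|A|$. For $|A|=n/2$ it equals $(9h^2+12h+\frac52)n$.
\end{proof}

\begin{remark}
If $G$ has no parallel edges, Lemma~\ref{lem:position} holds with $T_v=I$ for all $v$. Then C.3 is void, and $\rk\beta\le2(q-1)|B|$. Optimizing $r$ and $h$ recovers the asymptotic constants $2/27$ and $4/27$ of Hungerl\"ander~\cite{Hungerlaender}. In our argument, parallel edges thus cost a factor of two in general, and a factor of three for bipartite graphs.
\end{remark}

\subsection{Proof of Lemma~\ref*{lem:turan}}
\label{subsec:turan}

\begin{proof}
For each $a$, choose subspaces $X_a,Y_a\subseteq U_a$ of dimension $\rk\beta_{aa}$ such that $\beta$ is nondegenerate on $X_a\times Y_a$. Let $X=\bigoplus_aX_a$ and $Y=\bigoplus_aY_a$. Let $X^0$ and $Y^0$ be the left and right kernels of $\beta$ on $X\times Y$. Both have codimension at most $\alpha$. Choose distinct real numbers $t_a$ for $a\in A$.

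Consider families $P=(P_a)_{a\in A}$ of polynomials $P_a(t)=\sum_{j=0}^{h-1}P_{a,j}t^j$ with coefficients $P_{a,j}\in X_a$. Put
\[
\mu_{i,j}(P)=\sum_at_a^iP_{a,j}\in X.
\]
Let $\mathcal X$ be the space of all such families with
\[
\mu_{i,j}(P)\in X^0\qquad\text{for all } 0\le i\le j\le h-1.
\]
Define $\mathcal Y$ in the same way from the spaces $Y_a$ and $Y^0$. Both $\mathcal X$ and $\mathcal Y$ have dimension at least $hN-\frac12h(h+1)\alpha$.

Let $\gamma$ be the direct sum, over all ordered pairs $a\ne a'$, of the forms $(t_a-t_{a'})\beta$ on $X_a\times Y_{a'}$. Its rank is at most $\sum_{a\ne a'}\rk\beta_{aa'}$. For $P\in\mathcal X$ and $Q\in\mathcal Y$, consider the evaluations
\[
\hat P=\big(P_a(t_{a'})\big)_{a\ne a'}\qquad\text{and}\qquad\hat Q=\big(Q_{a'}(t_a)\big)_{a\ne a'}.
\]
We prove two statements.
\begin{enumerate}[(a)]
\item We have $\gamma(\hat P,\hat Q)=0$ for all $P\in\mathcal X$ and $Q\in\mathcal Y$.
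\item If $\hat P$ lies in the left kernel of $\gamma$, then $P=0$. If $\hat Q$ lies in the right kernel, then $Q=0$.
\end{enumerate}
After factoring out the kernels, $\gamma$ is a nondegenerate pairing between two spaces of dimension $\rk\gamma$. By (a) and (b), the spaces $\mathcal X$ and $\mathcal Y$ embed into them as mutually orthogonal subspaces. Hence $\dim\mathcal X+\dim\mathcal Y\le\rk\gamma$, which gives the lemma.

For (a), we may include the terms with $a=a'$, since they vanish. Expanding the polynomials, we get
\[
\gamma(\hat P,\hat Q)=\sum_{i,j=0}^{h-1}\Big(\beta\big(\mu_{i+1,j}(P),\mu_{j,i}(Q)\big)-\beta\big(\mu_{i,j}(P),\mu_{j+1,i}(Q)\big)\Big).
\]
The first term is zero because $i+1\le j$ or $j\le i$. The second is zero because $i\le j$ or $j+1\le i$.

For (b), it suffices by symmetry to consider $P$. Suppose that there is a nonzero $P\in\mathcal X$ with
\begin{equation}\label{eq:kernel}
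\beta\big(P_a(t_{a'}),Y_{a'}\big)=0\qquad\text{for all }a\ne a',
\end{equation}
and choose one for which $\max_a\deg P_a$ is minimal. For each $a'$, the vector
\[
\sum_aP_a(t_{a'})=\sum_jt_{a'}^j\,\mu_{0,j}(P)
\]
lies in $X^0$. Together with~\eqref{eq:kernel}, this gives $\beta(P_{a'}(t_{a'}),Y_{a'})=0$, and so $P_{a'}(t_{a'})=0$. We can therefore write $P_a(t)=(t-t_a)P'_a(t)$ for all $a$. The family $P'$ is nonzero, has smaller degree, and satisfies~\eqref{eq:kernel}.

It remains to check that $P'\in\mathcal X$. We show that $\mu_{i,j}(P')\in X^0$ for all $i\le j$, by downward induction on $j$. For $j=h-1$ these vectors are zero. For $i\le j<h-1$, comparing coefficients gives
\[
\mu_{i,j}(P')=\mu_{i,j+1}(P)+\mu_{i+1,j+1}(P'),
\]
and both terms on the right lie in $X^0$. So $P'\in\mathcal X$, contrary to the choice of $P$.
\end{proof}

\section{Two Applications of Theorem~\ref*{thm:linear}}
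\label{sec:applications}

Choosing $h$ according to the density of the multigraph gives the Crossing Lemma.

\begin{theorem}\label{thm:crossing}
Let $G$ be a starlike multigraph with $n\ge1$ vertices and $m$ edges. If $m\ge6n$, then
\[
\crs(G)\ge\frac1{27}\cdot\frac{(m-6n)^3}{n^2},
\qquad\text{and}\qquad
\crs(G)\ge\frac4{81}\cdot\frac{(m-6n)^3}{n^2}\quad\text{if $G$ is bipartite.}
\]
Moreover, $\crs(G)\ge\frac1{160}\cdot\frac{m^3}{n^2}$ whenever $m\ge4n$.
\end{theorem}
\begin{proof}
For a real number $y\ge1$, let $h=\lceil y-0.4\rceil$. We claim that
\begin{equation}\label{eq:rounding}
h^2\big(3y-2h+\tfrac23\big)\ge y^3 .
\end{equation}
Since $h^2(3y-2h)=y^3-(h-y)^2(2h+y)$, we have to show that $(h-y)^2(2h+y)\le\frac23h^2$. For $h=1$ the left side is at most $0.16\cdot3.4$, and for $h\ge2$ it is at most $0.36(3h+0.4)$. Both bounds suffice.

Let $\delta=m/n$. For the first inequality, write $\delta=3y+6$. We have to prove $\crs(G)\ge y^3n$. For $0\le y\le1.4$ this follows from~\eqref{eq:euler}. Otherwise $h\ge2$, and Theorem~\ref{thm:linear} and~\eqref{eq:rounding} give
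\[
\crs(G)/n\ge h^2(\delta-2h-5)=h^2(3y-2h+1)\ge y^3.
\]
For the second inequality, write $\delta=\frac92y+6$. We have to prove $\crs(G)\ge\frac92y^3n$. For $0\le y\le1$ this follows from~\eqref{eq:euler}. Otherwise
\[
\crs(G)/n\ge3h^2(\delta-3h-5)=\tfrac92h^2\big(3y-2h+\tfrac23\big)\ge\tfrac92y^3.
\]

For the last statement, we have $\crs(G)/n\ge\delta-3$ by~\eqref{eq:euler}, and $\crs(G)/n\ge4\delta-35$ by Theorem~\ref{thm:linear} with $h=2$. These linear functions exceed the convex function $\delta^3/160$ at the endpoints of $[4,10.7]$ and $[10.7,14]$, respectively, and hence throughout these intervals. For $\delta\ge14$ we use the first inequality and $\frac1{27}(1-\frac6{14})^3>\frac1{160}$.
\end{proof}

Choosing $h$ according to the number of crossings per edge gives the density bounds.

\begin{theorem}\label{thm:kplanar}
Let $G$ be a $k$-planar starlike multigraph with $n$ vertices and $m$ edges, where $k\ge1$. Then
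\[
m\le\big(3\sqrt{3k/2}+10.5\big)n\le\big(3.675\sqrt k+10.5\big)n.
\]
If $G$ is bipartite, then
\[
m\le\big(4.5\sqrt{k/2}+12\big)n\le\big(3.182\sqrt k+12\big)n.
\]
\end{theorem}
\begin{proof}
We have $\crs(G)\le km/2$. Let $h=\lceil\sqrt{3k/2}\,\rceil$, which is at least $2$. Theorem~\ref{thm:linear} gives
\[
h^2\big(m-(2h+5)n\big)\le\crs(G)\le h^2m/3,
\]
so $m\le(3h+7.5)n$. If $G$ is bipartite, let $h=\lceil\sqrt{k/2}\,\rceil$. Then
\[
3h^2\big(m-(3h+5)n\big)\le\crs(G)\le h^2m,
\]
so $m\le(4.5h+7.5)n$. The stated bounds follow from $\lceil x\rceil\le x+1$.
\end{proof}

\section{Conclusions and Open Problems}
\label{sec:conclusions}

We have shown that the multigraphs used in beyond-planarity satisfy a Crossing Lemma whose constant is comparable to the one for simple graphs, and that the two optimal constants are different. Several questions remain.

\begin{enumerate}
\item What is the best asymptotic constant for branching multigraphs? We do not know an example that improves on $1/16$. Does the answer change if independent edges may cross repeatedly?

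\item For bipartite multigraphs we lose a factor of three against simple graphs, because both classes carry punctures while darts end in only one of them. Does the constant $2/27$ hold in this case?

\item Corollary~\ref{cor:separation} separates multigraphs from simple graphs with respect to the total number of crossings. Are $k$-planar multigraphs also asymptotically denser than simple $k$-planar graphs? Our examples have about $2.31\sqrt k\,n$ edges. For simple graphs, the known bounds are about $1.92\sqrt k\,n$~\cite{PT97} and $2.60\sqrt k\,n$~\cite{Hungerlaender}.

\item Angelini et al.~\cite{ABKPU} ask how the ratio between the densities of general and bipartite $k$-planar graphs behaves for large $k$. For the examples of Theorem~\ref{thm:construction} it tends to $\sqrt2$. Is this the true limit for multigraphs?
\end{enumerate}

\end{document}
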